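# A short proof that orthonormal wavelets can exist without wavelet sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van Velthoven and Voigtlaender proved that, for $a\ge1$, the dilation $\operatorname{diag}(2a,1/2)$ admits an orthonormal wavelet with Calderón sum at most $1/3$, but no wavelet set. We give a short, self-contained proof. Orthogonality and completeness both follow from shifting one index in an orthogonal decomposition of $L^2(\mathbb R^2)$, and wavelet sets are excluded by an area count. The proof covers all $a>1/2$ and gives arbitrarily small Calderón sums.

## 1. Introduction

Throughout, $A=A^t=\operatorname{diag}(2a,1/2)$, so that $\det A=a$. We write $e(t)=e^{2\pi it}$ and $\widehat f(\xi)=\int f(x)e(-x\cdot\xi)\,dx$.

A function $\psi\in L^2(\mathbb R^2)$ is an *orthonormal wavelet* for $A$ if the functions
$$\psi_{j,\gamma}(x)=a^{-j/2}\psi(A^{-j}x-\gamma),\qquad j\in\mathbb Z,\ \gamma\in\mathbb Z^2,$$
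form an orthonormal basis of $L^2(\mathbb R^2)$. Its *Calderón sum* is $\sum_{j\in\mathbb Z}|\widehat\psi(A^j\xi)|^2$. A measurable set $W\subseteq\mathbb R^2$ is a *wavelet set* for $(A,\mathbb Z^2)$ if both $\{A^jW\}_{j\in\mathbb Z}$ and $\{W+\gamma\}_{\gamma\in\mathbb Z^2}$ tile $\mathbb R^2$ up to null sets.

**Theorem.** *Let $a>1/2$.*

**(a)** *For every integer $N\ge0$ there is an orthonormal wavelet $\psi$ for $A$ such that*
$$\sum_{j\in\mathbb Z}|\widehat\psi(A^j\xi)|^2\le 2^{-N}\qquad\text{for a.e. }\xi\in\mathbb R^2.$$

**(b)** *The pair $(A,\mathbb Z^2)$ admits no wavelet set.*

### Previous work

Van Velthoven and Voigtlaender [10, Theorem 1.3] proved this for $a\ge1$, with the bound $1/3$ in (a). The case $N=2$ above therefore contains their theorem in full. Their result disproved two conjectures: that the Calderón sum of an orthonormal wavelet with integer translations always equals $1$ [1, Conjecture 1], and that a wavelet set exists whenever an orthonormal wavelet does [3, Conjecture 1.2]. Theirs is the only earlier proof that I know of.

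Part (b) is known. Wavelet sets for diagonal matrices were treated by Speegle [9], and determinant one was excluded in [8]. Complete characterizations are due to Ionascu and Wang [7] in the plane and to Bownik and Speegle [3] in all dimensions.

### What is new

The contribution is a simpler proof. The table compares it with the earlier one.

| Task | Proof in [10] | This proof |
|---|---|---|
| Basis property | Computes the wavelet coefficients of a general function, using a partial Fourier transform, integrability estimates, a frequency-dependent rescaling and two Parseval identities; then passes from a Parseval frame to a basis | Shifts one index in an orthogonal sum; no coefficients are computed |
| Arithmetic input | Splits the scales into infinitely many infinite classes by 2-adic valuation, and applies [6, Lemma 4.4] to each class | Makes one greedy pass through $\mathbb Z^2$ |
| Calderón bound | Evaluates the sum on each class, in two cases | Sums one geometric series |
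| No wavelet set | Quotes [8] for $a=1$ and the characterization in [7] for $a>1$ | Proves one area estimate, valid for all $a$ |

The only tools are Fourier series, the theorems of Plancherel and Fubini, and orthogonal sums in Hilbert space. No result from the references is used. The wider range of $a$ and the bound $2^{-N}$ are by-products, and I do not claim that they are beyond the earlier method.

Several ideas are borrowed.

- Our wavelet has the same general form as the one in [10].
- Partitioning the integers into ever sparser progressions is the idea of Bownik and Rzeszotnik [2, Example 3.2], developed by Führ and Lemvig [6].
- Step 3 applies to subspaces a familiar operation on sets: cut a dilation tile into pieces, and move each piece by its own power of the dilation. See [4], [5] and [3, Section 2].
- The area estimate is an elementary case of the slicing method of [3, Section 4].

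## 2. Proof of (a)

Put $b=2a>1$ and $I=(-\frac12,\frac12)$, and write $\xi=(\omega,\eta)$. We regard $L^2(S)$ as the space of square-integrable functions vanishing off $S$. Define
$$E_n=\{\omega\in\mathbb R:\ b^{N-n}\le 2|\omega|<b^{N-n+1}\},\qquad n\in\mathbb Z.$$
Then $E_n=b^{-n}E_0$. These sets partition $\mathbb R\setminus\{0\}$, and those with $n>N$ partition $I\setminus\{0\}$. By Fourier series on each unit interval, the functions
$$u_{m,k}(\eta)=e(k\eta)\,\mathbf 1_{[m,m+1)}(\eta),\qquad (m,k)\in\mathbb Z^2,$$
form an orthonormal basis of $L^2(\mathbb R)$.

### Step 1. A partition of $\mathbb Z^2$

*There are points $(m_n,k_n)\in\mathbb Z^2$, $n>N$, such that the progressions*
$$P_n=\{(m_n,\,k_n+2^n\ell):\ell\in\mathbb Z\}$$
*partition $\mathbb Z^2$.*

List the points of $\mathbb Z^2$ in a sequence. For $n=N+1,N+2,\dots$, let $(m_n,k_n)$ be the first point that lies in no earlier progression. Such a point exists because finitely many lines do not cover $\mathbb Z^2$.

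After $r$ steps the first $r$ points are covered, so the $P_n$ cover $\mathbb Z^2$. If $P_n$ met $P_i$ for some $i<n$, then $m_n=m_i$ and $k_n\equiv k_i \pmod{2^i}$. This would give $(m_n,k_n)\in P_i$, contrary to its choice.

### Step 2. The function and its Calderón sum

Define
$$\Psi(\omega,\eta)=\begin{cases}2^{-n/2}\,u_{m_n,k_n}(2^{-n}\eta)&\text{if }\omega\in E_n\text{ with }n>N,\\[2pt] 0&\text{otherwise.}\end{cases}$$
Each $u_{m,k}$ has norm one, so
$$\int_{\mathbb R}|\Psi(\omega,\eta)|^2\,d\eta=1\qquad\text{for all }\omega\in I\setminus\{0\}.\tag{1}$$
In particular $\Psi\in L^2(\mathbb R^2)$, and we define $\psi$ by $\widehat\psi=\Psi$.

If $\omega\neq0$, the orbit $A^j\xi=(b^j\omega,2^{-j}\eta)$, $j\in\mathbb Z$, visits each set $E_n\times\mathbb R$ exactly once. On that set, $|\Psi|^2\le2^{-n}$ if $n>N$, and $\Psi=0$ if $n\le N$. Hence
$$\sum_{j\in\mathbb Z}|\widehat\psi(A^j\xi)|^2\le\sum_{n>N}2^{-n}=2^{-N}.$$

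### Step 3. The basis property

Let $D$ be the unitary operator on $L^2(\mathbb R^2)$ given by $DF(\xi)=a^{1/2}F(A\xi)$. For $\ell\in\mathbb Z$, define
$$V_\ell:L^2(I)\to L^2(\mathbb R^2),\qquad (V_\ell f)(\omega,\eta)=f(\omega)\,e(\ell\eta)\,\Psi(\omega,\eta).$$
By (1), each $V_\ell$ is an isometry.

For $n>N$ and $\ell\in\mathbb Z$, consider the closed subspace
$$H_{n,\ell}=\{f(\omega)\,u_{m_n,\,k_n+2^n\ell}(\eta):\ f\in L^2(E_0)\}.$$
By Step 1, each basis function $u_{m,k}$ occurs here for exactly one pair $(n,\ell)$. Thus $L^2(E_0\times\mathbb R)$ is the orthogonal sum of the spaces $H_{n,\ell}$. Since $D^i$ maps $L^2(E_0\times\mathbb R)$ onto $L^2(E_i\times\mathbb R)$, it follows that
$$L^2(\mathbb R^2)=\bigoplus_{i,\ell\in\mathbb Z}\ \bigoplus_{n>N}D^iH_{n,\ell}.\tag{2}$$

Now apply $D^n$ to an element of $H_{n,\ell}$. Because $a=b/2$, the result is
$$b^{n/2}f(b^n\omega)\cdot2^{-n/2}u_{m_n,\,k_n+2^n\ell}(2^{-n}\eta)
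= b^{n/2}f(b^n\omega)\cdot e(\ell\eta)\cdot 2^{-n/2}u_{m_n,k_n}(2^{-n}\eta).$$
As $f$ runs through $L^2(E_0)$, the function $b^{n/2}f(b^n\omega)$ runs through $L^2(E_n)$. For $\omega\in E_n$, the factor $2^{-n/2}u_{m_n,k_n}(2^{-n}\eta)$ is $\Psi(\omega,\eta)$. Therefore
$$D^nH_{n,\ell}=V_\ell\,L^2(E_n).\tag{3}$$

For each fixed $(n,\ell)$, substitute $i=j+n$ in (2). This only relabels the summands. Using (3) and $\bigoplus_{n>N}L^2(E_n)=L^2(I)$, we obtain
$$L^2(\mathbb R^2)=\bigoplus_{j,\ell\in\mathbb Z}\ \bigoplus_{n>N}D^jV_\ell\,L^2(E_n)=\bigoplus_{j,\ell\in\mathbb Z}D^jV_\ell\,L^2(I).$$

The isometry $D^jV_\ell$ carries the orthonormal basis $\{e(k\omega)\}_{k\in\mathbb Z}$ of $L^2(I)$ to an orthonormal basis of the summand $D^jV_\ell L^2(I)$. Hence the functions
$$D^j\big[e(k\omega+\ell\eta)\,\Psi(\omega,\eta)\big],\qquad j,k,\ell\in\mathbb Z,$$
form an orthonormal basis of $L^2(\mathbb R^2)$. With $\gamma=-(k,\ell)$, these are exactly the Fourier transforms
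$$\widehat{\psi_{j,\gamma}}(\xi)=a^{j/2}e(-\gamma\cdot A^j\xi)\,\Psi(A^j\xi).$$
By Plancherel's theorem, $\psi$ is an orthonormal wavelet. ∎

## 3. Proof of (b)

Again put $b=2a>1$, and suppose that $W$ is a wavelet set. Its integer translates are disjoint up to null sets. So, by Fubini's theorem, for almost every $\omega$,
$$\int_{\mathbb R}\mathbf 1_W(\omega,\eta)\,d\eta=\int_0^1\sum_{\ell\in\mathbb Z}\mathbf 1_W(\omega,\eta+\ell)\,d\eta\le1 .$$
That is, almost every vertical section of $W$ has measure at most $1$. By symmetry, the same holds for horizontal sections.

Since $A=\operatorname{diag}(b,1/2)$, almost every vertical section of $A^jW$ has measure at most $2^{-j}$. Likewise, almost every horizontal section of $A^{-j}W$ has measure at most $b^{-j}$.

The dilates of $W$ cover the square $Q=[0,R]^2$ up to a null set. Hence
$$R^2\le\sum_{j\ge0}|Q\cap A^jW|+\sum_{j\ge1}|Q\cap A^{-j}W|
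\le R\sum_{j\ge0}2^{-j}+R\sum_{j\ge1}b^{-j}
=R\Big(2+\frac1{b-1}\Big).$$
This is false for large $R$, so no wavelet set exists. ∎
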